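\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}\newcommand{\Af}{\mathbb A_f}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SP}{\mathrm{Sp}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mat}{\mathrm M}\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}\newcommand{\trs}{{}^t\!}
\newcommand{\bfe}{\mathbf e}\newcommand{\one}{\mathbf 1}
\newcommand{\frkz}{\mathfrak z}
\newcommand{\calb}{\mathcal B}\newcommand{\call}{\mathcal L}
\newcommand{\calm}{\mathcal M}\newcommand{\calp}{\mathcal P}
\newcommand{\cals}{\mathcal S}\newcommand{\calv}{\mathcal V}
\newcommand{\Cc}{C_c^\infty}\newcommand{\vep}{\varepsilon}

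\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Resnikoff--Salda\~na conjecture for non-lifts]
{On the failure of the Resnikoff--Salda\~na conjecture for Siegel cusp forms which are not lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resnikoff and Salda\~na conjectured that the Fourier coefficients of a Siegel cusp form of degree $n$ and weight $k$ are $O((\det T)^{k/2-(n+1)/4+\vep})$.
The known counterexamples are lifts which already violate the Ramanujan conjecture.
We show that in every degree $n\geq 4$ the bound fails for many Hecke eigenforms of level one which satisfy the Ramanujan conjecture, and that the exponent is exceeded by about $n/16$.
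It also fails for forms of general type, of level $4$ in every degree $n\geq4$ and of level one in infinitely many degrees.
\end{abstract}
\maketitle

\section*{Introduction}

Let $F(Z)=\sum_T a_F(T)\bfe(\tr TZ)$ be a Siegel cusp form of degree $n$ and weight $k$.
In 1974, Resnikoff and Salda\~na \cite[Conjecture IV]{RS} predicted that
\begin{equation}\label{eq:RS}
a_F(T)\ll_{F,\vep}(\det T)^{\frac k2-\frac{n+1}4+\vep}.
\end{equation}
For $n=1$ this is Deligne's theorem, and for every $n$ the exponent is the right one in mean square.
The known upper bounds are much weaker (see B\"ocherer and Kohnen \cite{BK}, and Wang and Yi \cite{WY} for $n=2$).

The bound \eqref{eq:RS} fails for Saito--Kurokawa lifts and Ikeda lifts (B\"ocherer and Raghavan \cite{BR}, Kohnen \cite{Ko04}).
A Fourier coefficient of an Ikeda lift \cite{I01} contains a product of Siegel series, and these are large when the Gross--Keating invariant of $T$ has several large entries.
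Ikeda and Katsurada developed the theory of this invariant \cite{IK18}, expressed the Siegel series by it \cite{IK22}, and so bounded the amount by which an Ikeda lift can exceed \eqref{eq:RS} \cite{IKest}.
However, these lifts violate the Ramanujan conjecture for Hecke eigenvalues, as do all the counterexamples of which we are aware.
The conjecture has therefore been retained for forms which are not lifts (for $n=2$, see \cite[\S1.2]{PS} and \cite[Table 1]{WY}).
In this paper we show that for $n\geq4$ it is false for these forms as well.

\begin{definition}
The excess $\delta(F)$ is the infimum of the real numbers $\delta$ such that $a_F(T)\ll(\det T)^{\frac k2-\frac{n+1}4+\delta}$.
Thus \eqref{eq:RS} says that $\delta(F)\leq0$.
\end{definition}

\begin{definition}
Suppose that $F$ generates an irreducible automorphic representation $\pi$ of $\SP_n$.
We call $F$ tempered if all Satake parameters of $\pi$, at all primes not dividing the level, have absolute value $1$.
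We say that $F$ is of general type if the standard transfer of $\pi$ to $\GL_{2n+1}$ is cuspidal.
\end{definition}

A form of general type is tempered, and it is neither a CAP form nor an endoscopic lift.

Throughout the paper, we fix $n\geq4$ and an even integer $d$ with $2\leq d\leq n/2$.
We put
\[
r=\begin{cases}d&\text{if $n$ is even,}\\ d+1&\text{if $n$ is odd,}\end{cases}
\qquad\qquad j=n-r.
\]
Then $j$ is even and $j\geq d$.
The weight $k$ is always subject to the condition that $nk$ is even, without which $S_k(\Gamma_n)=0$.

\begin{theorem}\label{thm:0.1}
Let $\vep>0$, and let $k$ be sufficiently large.
Then any orthogonal basis of Hecke eigenforms of $S_k(\Gamma_n)$ contains at least $k^{j^2/2-\vep}$ tempered forms $F$ such that
\[
\delta(F)\geq\frac{d^2}{8r}.
\]
More precisely, for each of these $F$ and each odd prime $q$, there are a positive definite rational matrix $T'$ of size $r$ and $A\in\GL_n(\QQ)$ such that
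\begin{equation}\label{eq:large}
|a_F(T_m)|\gg(\det T_m)^{\frac k2-\frac{n+1}4+\frac{d^2}{8r}},\qquad
T_m=(q^{2m}T'\perp\tfrac12\one_j)[A],
\end{equation}
for infinitely many $m>0$.
\end{theorem}

With $d=2[n/4]$, we obtain the excess $1/4$ for $n=4,6$, the excess $1/6$ for $n=5,7$, and the excess $n/16+O(1)$ in general.

\begin{theorem}\label{thm:0.2}
If $k$ is sufficiently large, there is a form $F\in S_k(\Gamma_n(4))$ of general type such that $\delta(F)\geq d^2/(8r)$.
\end{theorem}

\begin{theorem}\label{thm:0.3}
Assume that $n\equiv2$ mod $4$ and $n\geq10$, or that $n\equiv3$ mod $4$ and $n\geq19$.
Put $d=2$.
If $k$ is sufficiently large, then $S_k(\Gamma_n)$ contains at least $k^{j^2/2-\vep}$ linearly independent Hecke eigenforms of general type such that $\delta(F)\geq1/4$ ($n$ even) or $\delta(F)\geq1/6$ ($n$ odd).
\end{theorem}

\begin{remark}
The matrices $T_m$ have bounded content.
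By \cite[Remark 1.1]{IK18}, their Gross--Keating invariant over $\ZZ_q$ differs by a bounded amount from
\[
(\underbrace{0,\ldots,0}_j,\underbrace{2m,\ldots,2m}_r).
\]
Thus the growth with the Gross--Keating invariant which one sees in the Siegel series is not special to lifts.
\end{remark}

\begin{remark}
We prove nothing for $n\leq3$, or for matrices $T$ of fundamental discriminant.
We expect that every non-zero cusp form of degree $n\geq4$ violates \eqref{eq:RS}, but we have not proved this.
The proofs use Arthur's classification \cite{Ar}, and hence the stabilization of the twisted trace formula on which it rests.
\end{remark}

The reason for the failure is that temperedness is not inherited by Fourier--Jacobi coefficients.
A Fourier--Jacobi coefficient with index of size $j$ is a collection of cusp forms of degree $r$.
If one of these is not orthogonal to an Ikeda or Miyawaki lift $\sigma$, then $F$ has coefficients as large as those of $\sigma$.
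We form Poincar\'e series from $\sigma$ and show that they have tempered components.

Several ideas come from earlier work.
That bounds for Fourier coefficients imply bounds for Hecke eigenvalues is well known (see Kohnen \cite{Ko97}).
Poincar\'e series were used to produce cusp forms with prescribed local components and non-zero periods by Prasad and Schulze-Pillot \cite{PSP} and by Khare, Larsen, and Savin \cite{KLS}.
Kowalski, Saha, and Tsimerman \cite{KST} studied their limits for large weight.
The inequality $j\geq d$ is suggested by the non-tempered branching laws of Gan, Gross, and Prasad \cite{GGP}, and the height function in section \ref{sec:4} is in the spirit of Eskin, Margulis, and Mozes \cite{EMM}.

The paper is arranged as follows.
Section \ref{sec:1} shows how a non-tempered Fourier--Jacobi coefficient forces large Fourier coefficients, and section \ref{sec:2} constructs $\sigma$.
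Section \ref{sec:3} contains the local argument, which takes place at the prime $2$.
Section \ref{sec:4} gives an estimate for Hecke eigenforms which is uniform in the weight.
It is used in section \ref{sec:5} to prove the linear independence of our Poincar\'e series (Proposition \ref{prop:5.1}).
The three theorems are deduced in section \ref{sec:6}.

\section*{Notation}

We write $\bfe(x)=e^{2\pi ix}$ and $T[A]=\trs ATA$, and $\perp$ denotes the block diagonal sum.
Let $\psi=\prod_v\psi_v$ be the character of $\mathbb A/\QQ$ with $\psi_\infty=\bfe$.
Put $G=\SP_n\subset\GL_{2n}$, $\Gamma_n=G(\ZZ)$, and $K_p=G(\ZZ_p)$.
The principal congruence subgroup of level $N$ is $\Gamma_n(N)$.
The Siegel parabolic subgroup $P$ is generated by the elements
\[
m(A)=\begin{pmatrix}A&0\\0&\trs A^{-1}\end{pmatrix},\qquad
u(B)=\begin{pmatrix}\one_n&B\\0&\one_n\end{pmatrix},
\]
and $U=\{u(B)\}$ is its unipotent radical.
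For $c\in\GL_j$, we put $\hat c=m(\one_r\perp c)$.
Unnormalized compact induction is denoted by $\ind$.

Put $\cals^{(n)}_k=\bigcup_NS_k(\Gamma_n(N))$.
The action $\gamma F=F|_k\gamma^{-1}$ of $G(\QQ)$ on $\cals_k^{(n)}$ extends to an admissible unitary action of $G(\Af)$.
Hence $\cals_k^{(n)}$ is an orthogonal sum of irreducible submodules $\pi=\bigotimes'_p\pi_p$.
For $k>n$, these are the finite parts of the cuspidal representations whose real component is the holomorphic discrete series of weight $k$.

We put $\kappa=k-j/2$.
In sections \ref{sec:3}--\ref{sec:6}, all constants are independent of $k$.

\section{Fourier--Jacobi coefficients}\label{sec:1}

We write a point of the Siegel upper half space $\HH_n$ as
\[
Z=\begin{pmatrix}\tau&z\\ \trs z&\tau'\end{pmatrix},\qquad
\tau\in\HH_r,\quad z\in\Mat_{r,j}(\CC),\quad\tau'\in\HH_j.
\]
For $g\in G$, let $x(g)$ be the matrix formed by the last $j$ rows of $g$.
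The Jacobi group $J=\{g\,|\,x(g)=x(1)\}$ is the semidirect product of $H=\SP_r$ and a Heisenberg group.
It contains $U$ and is normalized by the elements $\hat c$.

Put $S=\frac12\one_j$.
For $\xi\in\Mat_{r,j}$ and $\phi\in\Cc(\Mat_{r,j}(\Af))$, put
\[
T_\xi=\begin{pmatrix}\xi S\,\trs\xi&\xi S\\S\,\trs\xi&S\end{pmatrix},\qquad
\theta_\phi(Z)=\sum_{\xi\in\Mat_{r,j}(\QQ)}\phi(\xi)\bfe(\tr T_\xi Z).
\]
These theta functions have integral weight $j/2$, and they realize the Weil representation $\omega=\bigotimes'_p\omega_p$ of $J(\Af)$.
There is a character $\chi_p$ of $\QQ_p^\times$ such that
\begin{equation}\label{eq:weil}
\begin{aligned}
\omega_p(u(B))\phi(\xi)&=\psi_p(\tr T_\xi B)\phi(\xi),\\
\omega_p\left(m\begin{pmatrix}a&0\\ \lambda&\one_j\end{pmatrix}\right)\phi(\xi)
&=\chi_p(\det a)\phi(\trs a\xi+\trs\lambda).
\end{aligned}
\end{equation}
We identify $h\otimes\phi\in\cals_\kappa^{(r)}\otimes\omega$ with the function $h(\tau)\theta_\phi(Z)$.

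For $F\in\cals_k^{(n)}$ and $\xi\in\Mat_{r,j}(\QQ)$, put
\[
F_\xi(\tau)=\sum_{T'}a_F((T'\perp0)+T_\xi)\,\bfe(\tr T'\tau).
\]
The Fourier--Jacobi coefficient of $F$ of index $S$ is $\sum_\xi F_\xi(\tau)\bfe(\tr T_\xi Z)$.
By the theta decomposition (\cite{I94}, \cite{Zi}), we have $F_\xi\in\cals_\kappa^{(r)}$, and taking this coefficient is a $J(\Af)$-map
\[
\cals_k^{(n)}\longrightarrow\cals_\kappa^{(r)}\otimes\omega.
\]

\begin{lemma}\label{lem:1.1}
Let $\sigma\subset\cals_\kappa^{(r)}$ be irreducible.
Assume that $\sigma_q$ is spherical with Satake parameters $q^{\pm s_1},\ldots,q^{\pm s_r},1$, and put $s=\sum_i|\re s_i|$.
Then there are $h\in\sigma$, $T'$ and $e>0$ such that $a_h(T')\neq0$ and
\[
|a_h(q^{2m}T')|=q^{m(r\kappa-r(r+1)/2+s)}|a_h(T')|
\]
for all positive multiples $m$ of $e$.
\end{lemma}

\begin{proof}
We may assume $\re s_1\leq\cdots\leq\re s_r\leq0$.
The spherical representation $\sigma_q$ embeds in the principal series of the antidominant character $\prod_i|t_i|^{s_i}$.
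Hence $a=m(q\one_r)$ has an eigenvalue $\lambda$ with $|\lambda|=q^{-r(r+1)/2+s}$ on the unnormalized Jacquet module.
The Iwahori-fixed vectors map isomorphically onto this module \cite{Cas}.
So there is an Iwahori-fixed vector $v\neq0$ such that
\[
\int_{\mathrm{Sym}_r(\ZZ_q)}\sigma_q(u(B)a^m)v\,dB=\lambda^mv\qquad(m\geq0).
\]
Take $0\neq h=v\otimes v'\in\sigma$, where $v'$ has level $N$ prime to $q$, and choose $e$ with $q^e\equiv1$ mod $N$.
If $e\,|\,m$, then $a^m\in H(\QQ)$ acts on $h$ through its component at $q$.
Since $(a^mh)(\tau)=q^{-mr\kappa}h(q^{-2m}\tau)$, we obtain $q^{-mr\kappa}a_h(q^{2m}T')=\lambda^ma_h(T')$ whenever $a_h(T')\neq0$.
\end{proof}

\begin{proposition}\label{prop:1.1}
Let $\sigma$, $q$ and $s$ be as in Lemma \ref{lem:1.1}.
Let $\pi\subset\cals_k^{(n)}$ be irreducible, with $\pi_N=\pi\cap S_k(\Gamma_n(N))\neq0$.
Assume that $F'_\xi$ is not orthogonal to $\sigma$ for some $F'\in\pi$ and some $\xi$.
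Then there are $F\in\pi_N$, $T'$ and $A\in\GL_n(\QQ)$ such that
\[
|a_F(T_m)|\gg(\det T_m)^{\frac k2-\frac{n+1}4+\frac s{2r}},\qquad T_m=(q^{2m}T'\perp S)[A],
\]
for infinitely many $m>0$.
\end{proposition}

\begin{proof}
The span of the forms $F'_\xi$, for all $F'\in\pi$ and all $\xi$, is the smallest subspace $\mathcal A$ such that $\pi$ is mapped into $\mathcal A\otimes\omega$.
It is therefore stable under $H(\Af)$.
It projects onto $\sigma$, so by semisimplicity it contains a submodule isomorphic to $\sigma$.
Apply Lemma \ref{lem:1.1} to this submodule.
The resulting $h$ is a finite linear combination of forms $F'_\xi$.

Since $G(\QQ)=P(\QQ)\Gamma_n$ and $\pi_N$ is stable under $\Gamma_n$, the space $\pi$ is spanned by the forms $pF$ with $p\in P(\QQ)$ and $F\in\pi_N$.
Moreover, $(T'\perp0)+T_\xi=(T'\perp S)[A_\xi]$ for a unipotent matrix $A_\xi$ depending only on $\xi$.
Hence there are finitely many $F_i\in\pi_N$ and $A_i\in\GL_n(\QQ)$ such that
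\[
|a_h(q^{2m}T')|\ll\sum_i|a_{F_i}((q^{2m}T'\perp S)[A_i])|.
\]
One term of the sum is the largest for infinitely many multiples $m$ of $e$.
It remains to note that $\det T_m\asymp q^{2rm}$ and $\frac\kappa2-\frac{r+1}4=\frac k2-\frac{n+1}4$.
\end{proof}

\section{A non-tempered cusp form of degree $r$}\label{sec:2}

We recall what we need from Arthur's classification.
Expositions adapted to Siegel modular forms are given by Atobe \cite[\S2]{At} and by Chenevier and Lannes \cite[Chapter 8]{CL}.
A parameter for $\SP_n$ is a formal sum $\Psi=\boxplus_i\Pi_i[d_i]$ of total dimension $2n+1$.
The $\Pi_i$ are self-dual cuspidal representations of general linear groups, orthogonal if $d_i$ is odd and symplectic if $d_i$ is even.
We write $S_d$ for the irreducible representation of $\SL_2(\CC)$ of dimension $d$, and $\rho_w$ for the two-dimensional representation of the Weil group of $\RR$ with infinitesimal character $\pm w$.

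\begin{itemize}
\item[(A1)] (\cite[Theorems 1.5.2 and 1.5.3]{Ar}.)
The discrete spectrum consists of those members of the global packets for which, for each $i$, the product of the local signs attached to $\Pi_i[d_i]$ is
\[
\prod_{l\neq i}\epsilon(\tfrac12,\Pi_i\times\Pi_l)^{\min(d_i,d_l)}.
\]
The condition for one index $i$ follows from the others.
Spherical members have trivial signs, and their Satake parameters at $p$ are the numbers $\alpha p^{(d_i-1)/2},\alpha p^{(d_i-3)/2},\ldots,\alpha p^{-(d_i-1)/2}$, with $\alpha$ a Satake parameter of $\Pi_i$.
The root number of a pair of orthogonal representations is $1$.
A member with a discrete series at infinity is cuspidal \cite{Wa}.

\item[(A2)] (\cite{AMR}; see \cite{At} and \cite[\S8.5]{CL}.)
Suppose that $\Psi_\infty$ is the sum of a quadratic character and of representations $\rho_w\boxtimes S_{d'}$, with infinitesimal character $0,\pm(k-1),\ldots,\pm(k-n)$, where $k>n$.
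Then its packet contains the holomorphic discrete series of weight $k$.
If all $d'$ are $1$, the signs of this member at $\rho_{k-1},\ldots,\rho_{k-n}$ alternate.

\item[(A3)] (M\oe glin; see \cite[Proposition 5.1]{Xu} and \cite[Corollaire 4.2]{Mo}.)
Suppose that $\Psi_p=\varphi\oplus1\oplus\varphi^\vee$, where $\varphi$ is a sum of non-orthogonal representations $\mu_i\boxtimes S_{d_i}$ and the $\mu_i$ are unitary characters.
Then the packet consists of the irreducible representation unitarily induced from $\bigotimes_i\mu_i\circ\det_{d_i}$, and its signs at $1$ and $\varphi\oplus\varphi^\vee$ are trivial.
If two local packets meet, then the two parameters have equivalent restrictions to the product of the Weil group and the diagonal $\SL_2$.

\item[(A4)] (\cite{Cl}, \cite{Ca}; see \cite[\S8.2]{CL}.)
If $k>n$ and the parameter of $\pi\subset\cals_k^{(n)}$ has $d_i=1$ for all $i$, then $\pi$ is tempered at every prime where it is spherical.
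\end{itemize}

\begin{proposition}\label{prop:2.1}
For all large $\kappa$, there is an irreducible $\sigma\subset\cals_\kappa^{(r)}$ with the following properties.
\begin{itemize}
\item[(1)] For every odd prime $q$, the representation $\sigma_q$ is spherical, and $\sum_i|\re s_i|=d^2/4$.
\item[(2)] The representation $\sigma_2$ is unitarily induced from the character $\mu\circ\det$ of $\GL_d$ if $r=d$, and from the character $\nu\otimes\mu\circ\det$ of $\GL_1\times\GL_d$ if $r=d+1$.
Here $\mu$ and $\nu$ are unitary characters of $\QQ_2^\times$, trivial on $1+16\ZZ_2$.
\end{itemize}
\end{proposition}

\begin{proof}
If $r=d$, let $\Pi$ be attached to an elliptic Hecke eigenform of level one and weight $2\kappa-d$, and let $\Pi'=1$.
If $r=d+1$, take the weight $2\kappa-d-2$ instead, and let $\Pi'$ be the adjoint lift of a newform of weight $\kappa$ and level $16$ with primitive character.
At $2$, this newform is a principal series, and the ratio $\nu$ of its two characters has order $4$ on $\ZZ_2^\times$.
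Hence it is not of CM type, since it is unramified at odd primes and has no non-trivial self-twist at $2$.
So $\Pi'$ is cuspidal, with local parameter $\nu\oplus1\oplus\nu^{-1}$.

Let $\chi$ be the quadratic character of conductor $4$, and consider the two parameters
\[
\Pi[d]\boxplus\Pi',\qquad(\Pi\otimes\chi)[d]\boxplus\Pi'.
\]
They have the same real component, with infinitesimal character $0,\pm(\kappa-1),\ldots,\pm(\kappa-r)$.
Choose the holomorphic discrete series at infinity by (A2), the spherical member at the odd primes, and the member given by (A3) at $2$.
All finite signs are trivial.

At a finite prime $p$, both $\Pi$ and $\Pi\otimes\chi$ have a parameter of the form $\mu_p\oplus\mu_p^{-1}$.
Since $\Pi'$ has odd dimension and trivial central character, the local root number of the product with $\Pi'$ is $\mu_p(-1)$.
It follows that
\[
\epsilon(\tfrac12,(\Pi\otimes\chi)\times\Pi')=-\epsilon(\tfrac12,\Pi\times\Pi').
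\]
Thus the condition in (A1) holds for one of the two parameters, and this gives $\sigma$.
Property (1) follows from Deligne's theorem, as $(d-1)+(d-3)+\cdots+1=d^2/4$.
\end{proof}

For $r=d$, this $\sigma$ is an Ikeda lift (\cite{I01}, \cite{IY}).
For $r=d+1$, it is of Miyawaki type.
We fix one such $\sigma$ for each large $k$.

\section{The local argument at the prime $2$}\label{sec:3}

In this section, algebraic groups are identified with their groups of $\QQ_2$-points, and $\psi=\psi_2$.
We study the representation
\[
\calm=\ind_J^G(\sigma_2\otimes\omega_2).
\]
The positive roots of the diagonal torus $D$ are $e_a\pm e_b$ $(a<b)$ and $2e_a$.
Let $U'$ be the unipotent radical of the standard parabolic subgroup $P'$ with Levi subgroup
\[
\GL_r\times\GL_j\quad(r\leq j),\qquad\GL_1\times\GL_j\times\GL_j\quad(r=j+1).
\]
Let $\Delta$ consist of the roots
\[
e_{r+1-i}-e_{r+i}\quad(1\leq i\leq\min(r,j)),\qquad2e_{r+i}\quad(1\leq i\leq j),
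\]
together with $e_1-e_2$ if $r=j+1$.
Let $\psi'$ be the character of $U'$ which is $y\mapsto\psi(y/2)$ on the root subgroups for $\Delta$ and is trivial on the others.

\begin{lemma}\label{lem:3.1}
The representation $\ind_{U'}^G\psi'$ is a subquotient of $\calm$.
\end{lemma}

\begin{proof}
Put $L=\{m(a\perp\one_j)\,|\,a\in\GL_r\}$ and $\psi_0(u(B))=\psi(\tr T_0B)$, where $T_0=0\perp S$.
By \eqref{eq:weil}, evaluation at $\xi=0$ identifies $\omega_2|_{J\cap P}$ with $\ind_{LU}^{J\cap P}(\chi_2\otimes\psi_0)$.
By Proposition \ref{prop:2.1}, the representation $\sigma_2$ of $J$ is induced from $J\cap P$.
Therefore
\begin{equation}\label{eq:M}
\calm\simeq\ind_{LU}^G(\rho\otimes\psi_0).
\end{equation}
Here $\rho$ is a character of $L$ if $r=d$, and is induced from a character of the parabolic subgroup of type $(1,d)$ if $r=d+1$.

We use the following fact from \cite{BZ}.
Let $E$ be a smooth representation of a semidirect product $A\ltimes V$, where $A$ acts algebraically on the vector group $V$.
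If $\eta$ is a character of $V$ with stabilizer $A_\eta$, then $\ind_{A_\eta V}^{AV}E_{V,\eta}$ is a subquotient of $E$.
Here $E_{V,\eta}$ is the space of twisted coinvariants.

Let $V$ be the group of the elements $m\left(\begin{smallmatrix}\one_r&y\\0&\one_j\end{smallmatrix}\right)$.
Then $LV$ fixes $\psi_0$, and $\calm\simeq\ind_{LVU}^G(E\otimes\psi_0)$ with $E=\ind_L^{LV}\rho$.
Take $\eta=\psi'|_V$.
Since $E|_V\simeq\Cc(V)\otimes\rho$, the space $E_{V,\eta}$ is a twist of $\rho|_{L_\eta}$ by a character.
If $r\leq j$, then $L_\eta=1$ and $U'=VU$, and the lemma follows.

Suppose that $r=j+1$, so that $r=d+1$.
Then $L_\eta=\GL_1\ltimes V_1$ is the group of the matrices $\left(\begin{smallmatrix}t&y\\0&\one_j\end{smallmatrix}\right)$, and $U'=V_1VU$.
The group $V_1$ acts non-trivially on $\rho$, because its conjugates generate $\SL_r$.
Its non-trivial characters are conjugate under $\GL_j$, so $\rho_{V_1,\eta_1}\neq0$ for $\eta_1=\psi'|_{V_1}$.
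The stabilizer of $\eta_1$ in $\GL_1$ is trivial, and a second application of the same fact completes the proof.
\end{proof}

We introduce two elements of the Bernstein center of $G$ \cite{Be}.
The center of the block of unramified principal series is the ring of Weyl group invariants in $\CC[x_1^{\pm1},\ldots,x_n^{\pm1}]$.
Put $x_0=1$ and $x_{-a}=x_a^{-1}$.
Let $\frkz_0$ be zero on all other blocks, and let it be given on this block by
\[
\frkz_0=\prod_{a\neq b}(x_a-x_b)(x_a-2x_b)\qquad(-n\leq a,b\leq n).
\]
If $\frkz_0$ does not kill an irreducible representation, then this representation is an irreducible unramified principal series, by the irreducibility criterion of \cite{Cas}.
In particular, it is spherical.

Let $I$ be the standard Iwahori subgroup of $G$.
It is a pro-$2$ group, with the affine generic character
\[
\chi(g)=(-1)^{g_{1,2}+\cdots+g_{n-1,n}+g_{n,2n}+g_{n+1,1}/2}.
\]
The representation $\pi^{\mathrm{sc}}=\ind_I^G\chi$ is irreducible and supercuspidal (Gross and Reeder \cite{GR}).
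It has a non-zero vector fixed by the principal congruence subgroup of level $4$.
Let $\frkz_1$ be the projector onto its block.
Note that $-1\in G$ acts trivially on the images of $\frkz_0$ and $\frkz_1$.

\begin{lemma}\label{lem:3.2}
Neither $\frkz_0$ nor $\frkz_1$ kills $\ind_{U'}^G\psi'$.
\end{lemma}

\begin{proof}
Let $\bar P'$ be the parabolic subgroup opposite to $P'$, and let $\bar B\subset\bar P'$ be the opposite Borel subgroup.
The functions supported in the open set $U'\bar P'$ form a copy of the regular representation $\Cc(\bar P')$, which maps onto $\Cc(\bar B)$.
Hence the Jacquet module of $\ind_{U'}^G\psi'$ with respect to $\bar B$ has a subquotient $\Cc(D/D(\ZZ_2))=\CC[x_1^{\pm1},\ldots,x_n^{\pm1}]$.
On it, $\frkz_0$ acts as multiplication by a non-zero Laurent polynomial.

The roots in $\Delta$ are linearly independent, and they include all simple roots occurring in $U'$.
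Choose $t\in D$ such that $\alpha(t)=1$ for the simple roots $\alpha\in\Delta$ and $\alpha(t)\in2\ZZ_2$ for the other $\alpha\in\Delta$.
Then $\psi'(tut^{-1})=\chi(u)$ for $u\in U'\cap I$.
So the function $utg\mapsto\psi'(u)\chi(g)$ on $U'tI$, extended by zero, is a non-zero vector on which $I$ acts by $\chi$.
Thus $\pi^{\mathrm{sc}}$ embeds in $\ind_{U'}^G\psi'$.
\end{proof}

\begin{proposition}\label{prop:3.1}
Let $\frkz$ be $\frkz_0$ or $\frkz_1$.
There are an open normal subgroup $K'\subset K_2$ and a finite set $\call$ of lattices in $\QQ_2^j$, both independent of $k$, such that $\frkz\calm$ contains a non-zero $K'$-fixed function $f_2$ supported in $J\mathcal C$.
Here $\mathcal C$ is the compact set
\[
\mathcal C=\bigcup_{c\ZZ_2^j\in\call}\hat cK_2.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:M}, we have $\calm\simeq\ind_R^G\chi_{\mu,\nu}$.
Here $R$ is a fixed closed subgroup of $J$, and the character $\chi_{\mu,\nu}$ depends continuously on $(\mu,\nu)$, which lies in a fixed compact set.
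For $\phi\in\Cc(G)$, put
\[
\phi_{\mu,\nu}(g)=\int_R\chi_{\mu,\nu}(y)^{-1}\phi(yg)\,dy,
\]
with a right Haar measure.
This defines a $G$-map from $\Cc(G)$ onto $\calm$.
The proofs of Lemmas \ref{lem:3.1} and \ref{lem:3.2} apply to every $(\mu,\nu)$, so for each pair there is $\phi$ with $(\frkz\phi)_{\mu,\nu}\neq0$.
This condition is open in $(\mu,\nu)$.
By compactness, finitely many functions $\frkz\phi\in\Cc(G)$ suffice for all pairs.
They have a common level $K'$ and a common compact support, which meets only finitely many of the double cosets $J\hat cK_2$.
\end{proof}

\section{An estimate for Hecke eigenforms}\label{sec:4}

For $Z\in\HH_n$, choose $g_Z\in G(\RR)$ with $g_Z(i\one_n)=Z$, and put $Q_Z(y)=|yg_Z|^2$ for a row vector $y\in\RR^{2n}$.
Then $Q_{gZ}(y)=Q_Z(yg)$.
For $\tau\in\HH_r$ and $h\in\cals_\kappa^{(r)}$, put
\[
\lambda(\tau)=\min_{0\neq y\in\ZZ^{2r}}Q_\tau(y)^{1/2},\qquad
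h^\ast(\tau)=(\det\im\tau)^{\kappa/2}|h(\tau)|.
\]
The function $\lambda$ is bounded above, and each set $\{\lambda\geq\lambda_0\}$ with $\lambda_0>0$ is compact modulo $\Gamma_r$.

\begin{lemma}\label{lem:4.1}
There are constants $\lambda_0,A>0$, depending only on $r$, with the following property.
Let $h\in S_\kappa(\Gamma_r(N))$, with $3\nmid N$, be an eigenform of the spherical Hecke algebra of $H(\QQ_3)$.
Then
\[
h^\ast(\tau)\ll_r\lambda(\tau)^{-A}\|h\|_0,\qquad\text{where}\quad
\|h\|_0=\sup_{\lambda(\tau)\geq\lambda_0}h^\ast(\tau).
\]
\end{lemma}

\begin{proof}
We regard $h$ as a bounded function $\varphi$, with $|\varphi|=h^\ast$, on the set of self-dual symplectic lattices $\Lambda=\ZZ^{2r}g\subset\RR^{2r}$ with a level $N$ structure.
For $1\leq s\leq r$, call a self-dual lattice $\Lambda'$ an $s$-neighbor of $\Lambda$ if $(\Lambda+\Lambda')/\Lambda\simeq(\ZZ/3\ZZ)^s$.
This relation is symmetric, and a neighbor inherits the level structure.
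The function $\varphi$ is an eigenfunction of summation over $s$-neighbors.
The absolute value of the eigenvalue is at most the number of neighbors.

Let $\lambda_1\leq\cdots\leq\lambda_{2r}$ be the successive minima of $\Lambda$, and put
\[
E(\Lambda)=\sum_{0\neq y\in\Lambda}|y|^{-4r}.
\]
For $R\geq\lambda_1$, there are $O((R/\lambda_1)^{2r})$ lattice vectors of length at most $R$.
Hence $E(\Lambda)\asymp\lambda_1^{-4r}$.
Let $1=B_1<B_2<\cdots<B_{r+1}$ be constants to be chosen below, and put $\lambda_0=1/B_{r+1}$.

Assume that $\lambda_1<\lambda_0$.
The lattice vectors of length less than $1$ span an isotropic subspace, so $\lambda_{r+1}>B_{r+1}\lambda_1$.
Let $s\leq r$ be the largest index with $\lambda_s\leq B_s\lambda_1$.
Then $\lambda_{s+1}>B_{s+1}\lambda_1$, and the vectors of length at most $\lambda_s$ span an isotropic subspace $W$ of dimension $s$.
Extend a basis of $\Lambda\cap W$ to a symplectic basis of $\Lambda$.
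Multiply these $s$ vectors by $3$ and their duals by $1/3$.
We obtain an $s$-neighbor $\Lambda'$ with $\Lambda'\cap W=3(\Lambda\cap W)$.

Every $s$-neighbor $\Lambda''$ of $\Lambda'$ lies in $3^{-1}\Lambda'$, so $\Lambda''\cap W\subset\Lambda\cap W$.
Suppose that equality holds.
Then $\Lambda''+\Lambda'=\Lambda'+(\Lambda\cap W)$, by comparing indices.
So $\Lambda''$ contains both $\Lambda\cap W$ and the dual of $\Lambda'+(\Lambda\cap W)$.
These two generate $\Lambda$, and hence $\Lambda''=\Lambda$.
The eigenvalue equation at $\Lambda'$ now gives
\begin{equation}\label{eq:step}
|\varphi(\Lambda)|\ll_r\max_{\Lambda''}|\varphi(\Lambda'')|,
\end{equation}
where $\Lambda''$ runs over $\Lambda'$ and its $s$-neighbors other than $\Lambda$.

Each of these $\Lambda''$ lies in $9^{-1}\Lambda$ and meets $W$ in a proper sublattice of $\Lambda\cap W$.
Since $\Lambda\cap W$ has a basis of vectors of length at most $r\lambda_s$, one such vector is missing from $\Lambda''$.
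The vectors of $9^{-1}\Lambda$ outside $W$ contribute $O((\lambda_1\lambda_{s+1})^{-2r})$ to $E(\Lambda'')$.
Therefore
\[
E(\Lambda'')\leq E(\Lambda)-(rB_s)^{-4r}\lambda_1^{-4r}+C B_{s+1}^{-2r}\lambda_1^{-4r},
\]
with $C$ depending only on $r$.
Choose the $B_s$ successively so that $CB_{s+1}^{-2r}\leq\frac12(rB_s)^{-4r}$.
Then $E(\Lambda'')\leq(1-\eta)E(\Lambda)$ for a constant $\eta>0$.
After $O(1+|\log\lambda_1|)$ applications of \eqref{eq:step}, we reach a lattice with minimum at least $\lambda_0$.
\end{proof}

\section{Poincar\'e series}\label{sec:5}

Let $k>2n$.
For $f\in\ind_{J(\Af)}^{G(\Af)}(\sigma\otimes\omega)$, put
\[
\calp(f)=\sum_{\gamma\in J(\QQ)\backslash G(\QQ)}f(\gamma)|_k\gamma.
\]
For $Z\in\HH_n$, put
\[
t(Z)=\im\tau'-(\im\tau)^{-1}[\im z],\qquad\beta(t)=(\det t)^{k/2}e^{-\pi\tr t}.
\]
The matrix $t(Z)$ is invariant under $J(\RR)$, and $\det\im Z=\det\im\tau\cdot\det t(Z)$.
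For $\Phi\in\sigma\otimes\omega$, we can write
\begin{equation}\label{eq:size}
(\det\im Z)^{k/2}|\Phi(Z)|=\Phi^\ast(\tau,z)\,\beta(t(Z)),
\end{equation}
with a bounded function $\Phi^\ast$.

\begin{lemma}\label{lem:5.1}
The series $\calp(f)$ converges absolutely and locally uniformly, and $\calp$ is a $G(\Af)$-map into $\cals_k^{(n)}$.
If $F\in\cals_k^{(n)}$ is not orthogonal to $\calp(f)$, then $(\gamma F)_\xi$ is not orthogonal to $\sigma$ for some $\gamma\in G(\QQ)$ and some $\xi$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a congruence subgroup fixing $f$ and $F$.
The sum splits into finitely many $\Gamma$-orbits.
On unfolding one orbit, the $L^1$-norm is bounded by a multiple of $\int_{t>0}\beta(t)(\det t)^{-n-1}dt$, which is finite for $k>2n$.
Thus $\calp(f)$ is an integrable holomorphic modular form, and hence a cusp form.
Equivariance under the dense subgroup $G(\QQ)$ is formal.

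The same unfolding expresses $\langle\calp(f),F\rangle$ as a finite linear combination of Petersson products of the Jacobi forms $f(\gamma)$ with the Fourier--Jacobi coefficients of $\gamma F$ of index $S$.
By the orthogonality of theta functions, each of these is a linear combination of products $\langle h,(\gamma F)_\xi\rangle$ with $h\in\sigma$.
\end{proof}

Let $f_2$, $K'$, $\call$ and $\mathcal C$ be as in Proposition \ref{prop:3.1}.
For odd $p$, let $w_p\in\sigma_p\otimes\omega_p$ be the product of a spherical vector and the characteristic function of $\Mat_{r,j}(\ZZ_p)$.
It is fixed by $J(\ZZ_p)$.
Put $w=\bigotimes_{p\neq2}w_p$.

Let $\Lambda=b\ZZ^j$ be a sublattice of $\ZZ^j$ of odd index.
Since $\hat bJ(\ZZ_p)\hat b^{-1}\subset J(\ZZ_p)$, there is a unique $K_p$-fixed $f_p\in\ind_J^G(\sigma_p\otimes\omega_p)$ supported on $J(\QQ_p)\hat bK_p$ with $f_p(\hat b)=w_p$.
We put
\[
f_\Lambda=f_2\otimes\bigotimes_{p\neq2}f_p.
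\]
Let $\call(\Lambda)$ be the set of lattices in $\QQ^j$ which agree with $\Lambda$ at all odd primes and whose completion at $2$ belongs to $\call$.

\begin{lemma}\label{lem:5.2}
For large $L$, there is a set $\calb$ of $\gg L^j/\log L$ sublattices of $\ZZ^j$, each of prime index between $L$ and $2L$, with the following properties.
\begin{itemize}
\item[(1)] The successive minima of each $\Lambda\in\calb$ are $O(L^{1/j})$.
\item[(2)] If $\Lambda,\Lambda'\in\calb$, and $o\in\mathrm O_j(\QQ)$ maps a member of $\call(\Lambda)$ onto a member of $\call(\Lambda')$, then $o=\pm\one_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $o\in\mathrm O_j(\QQ)$ which are integral at all odd primes and map some member of $\call$ onto a member of $\call$.
These matrices have bounded entries and bounded denominators, so $\Sigma$ is finite.

For a prime $\ell\in[L,2L]$ and $a\in\PP^{j-1}(\FF_\ell)$, put $\Lambda_a=\{y\in\ZZ^j\,|\,a\cdot y\equiv0\text{ mod }\ell\}$.
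Its dual lattice is $\ZZ^j+\ZZ\ell^{-1}a$.
We discard the following points $a$:
\begin{itemize}
\item[(a)] those with $a\cdot a=0$;
\item[(b)] those fixed by some $o\in\Sigma$ with $o\neq\pm\one_j$;
\item[(c)] those for which the dual of $\Lambda_a$ has a non-zero vector of length at most $\eta\ell^{-1/j}$.
\end{itemize}
There are $O(\ell^{j-2})$ points of types (a) and (b).
A point of type (c) is the reduction of an integral vector of length at most $\eta\ell^{1-1/j}$, so there are $O(\eta^j\ell^{j-1})$ of them.
For a small constant $\eta$, there remain $\gg\ell^{j-1}$ points.
Among these, choose a maximal subset in which no element of $\Sigma$ carries one point to a different point.
It has $\gg\ell^{j-1}$ elements.
Let $\calb$ consist of the corresponding lattices $\Lambda_a$ for all $\ell$.

Property (1) follows from (c) and Mahler's transference theorem.
Let $o$ be as in (2), with $\Lambda=\Lambda_a$ and $\Lambda'=\Lambda_{a'}$.
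The two lattices have the same index $\ell$.
By (a), the quotient of the dual of $\Lambda_a$ by $\Lambda_a$ is cyclic of order $\ell^2$.
So $\ZZ_\ell^j$ is the only lattice strictly between their completions, and the same holds for $a'$.
Hence $o$ is integral at $\ell$.
Thus $o\in\Sigma$ and $oa=a'$.
It follows that $a=a'$, and then $o=\pm\one_j$ by (b).
\end{proof}

\begin{proposition}\label{prop:5.1}
Fix $0<\vep<1/2$, and let $\calb$ be given by Lemma \ref{lem:5.2} with $L=k^{(1/2-\vep)j}$.
If $k$ is sufficiently large, then the cusp forms $\calp(f_\Lambda)$, $\Lambda\in\calb$, are linearly independent.
\end{proposition}

\begin{proof}
\textbf{Step 1.}
We first bound the Jacobi forms which occur.
For each member of each $\call(\Lambda)$, choose a Minkowski-reduced basis $c\in\GL_j(\QQ)$.
These lattices lie between $2^e\Lambda$ and $2^{-e}\Lambda$ for a fixed $e$, so
\begin{equation}\label{eq:c}
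\|c\|\ll k^{1/2-\vep},\qquad\|c^{-1}\|\ll1.
\end{equation}
The double cosets $J(\QQ)\backslash G(\QQ)/\Gamma_n$ are represented by the $\hat c$, with $c\ZZ^j$ running over all lattices in $\QQ^j$.
Therefore
\begin{equation}\label{eq:P}
\calp(f_\Lambda)=\sum_{c\ZZ^j\in\call(\Lambda)}\ \sum_{\gamma\in J(\ZZ)\backslash\Gamma_n}f_\Lambda(\hat c\gamma)|_k\hat c\gamma.
\end{equation}
Each $f_\Lambda(\hat c\gamma)=f_2(\hat c\gamma)\otimes w$ belongs to the finite set
\[
\calv=\{f_2(g)\otimes w\,|\,g\in\mathcal C\}.
\]
The elements of $\calv$ are fixed by a principal congruence subgroup of $J$, whose level is a power of $2$ independent of $k$.
Hence they can be written as $\sum_ih_i\theta_i$.
Here the $\theta_i$ form a fixed finite linearly independent set of theta functions, and the $h_i\in\sigma$ have a fixed level which is a power of $2$.

Let $M>0$ be the largest of the numbers $\|h_i\|_0$ for all elements of $\calv$.
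By Lemma \ref{lem:4.1} and the moderate growth of the $\theta_i$, there is a constant $A$ such that
\begin{equation}\label{eq:upper}
\Phi^\ast(\tau,z)\ll\lambda(\tau)^{-A}M\qquad(\Phi\in\calv).
\end{equation}
The value $M$ is attained at a point $\tau_0$ of a fixed compact set.
For each $\tau$, the $\theta_i$ are linearly independent functions of $z$.
So there are $\Phi_0\in\calv$, and $z_0$ in a fixed compact set, such that
\begin{equation}\label{eq:lower}
\Phi_0^\ast(\tau_0,z_0)\gg M.
\end{equation}

\medskip\noindent\textbf{Step 2.}
Suppose that $\sum_\Lambda\alpha_\Lambda\calp(f_\Lambda)=0$, where $|\alpha_\Lambda|\leq1$ and $\alpha_{\Lambda_0}=1$.
Since $\Gamma_n$ is dense in $K_2$, we have $\Phi_0=f_{\Lambda_0}(\hat c_0\gamma_0)$ for one of the chosen bases $c_0$ and some $\gamma_0\in\Gamma_n$.
Applying $\gamma_0$ to the relation replaces $f_2$ by a translate under $K_2$, and does not change $\calv$.
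So we may assume $\gamma_0=1$.

Put $t_0=(k/2\pi)\one_j$.
We consider the points $Z$ such that $\hat c_0Z$ has components $\tau_0$ and $z_0$, and $t(\hat c_0Z)=t_0$.
The matrix $\re\tau'$ remains free.
We let it run over a fixed bounded box, which is a period domain for all the functions $\bfe(\tr S[cu]\tau')$ with $u\in\GL_j(\ZZ)$.
Multiply the relation by $(\det\im Z)^{k/2}\,\bfe(-\tr S[c_0]\re\tau')$, and average over this box.

Let $X\subset\RR^{2n}$ be the span of the last $j$ coordinate vectors.
First consider the terms of \eqref{eq:P} for which the rows of $x(\gamma)$ span $X$.
Here $\gamma=\hat u$ with $u\in\GL_j(\ZZ)$, and the term depends on $\tau'$ through $\bfe(\tr S[cu]\tau')$.
It survives the averaging only if $cu=oc_0$ with $o\in\mathrm O_j(\QQ)$.
By Lemma \ref{lem:5.2} (2), this forces $\Lambda=\Lambda_0$, $c=c_0$, and $u=\pm\one_j$.

These two terms are equal.
Indeed, $m(\one_r\perp-\one_j)\in-J(\QQ)$, the element $-1$ fixes $f_{\Lambda_0}$, and $nk$ is even.
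By \eqref{eq:size} and \eqref{eq:lower}, their total has absolute value
\begin{equation}\label{eq:main}
2\Phi_0^\ast(\tau_0,z_0)\beta(t_0)\gg M\beta(t_0).
\end{equation}

\medskip\noindent\textbf{Step 3.}
We estimate the other terms.
By \eqref{eq:c}, the eigenvalues of $t(Z)=(k/2\pi)(\trs c_0c_0)^{-1}$ are $\gg k^{2\vep}$ and $\ll k$.
Moreover, $Z$ is the image of $i\one_r\perp it(Z)$ under a bounded element of $J(\RR)$.
It follows that
\begin{equation}\label{eq:Q}
\begin{gathered}
k^{-1}|y|^2\ll Q_Z(y)\ll k|y|^2\qquad(y\in\RR^{2n}),\\
Q_Z(y)\gg1\qquad(y\in\ZZ^{2n},\ y\notin X).
\end{gathered}
\end{equation}
For any point of $\HH_n$, the Gram matrix of its quadratic form on the standard basis of $X$ is $t^{-1}$, and the form induced on $X^\perp/X$ is $Q_\tau$.

Let $x=x(\gamma)$, which determines the coset $J(\ZZ)\gamma$, and assume that its rows do not span $X$.
Then $t(\gamma Z)^{-1}$ is the Gram matrix of $Q_Z$ on the rows of $x$.
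By \eqref{eq:Q}, it has an eigenvalue $\gg\max(1,\|x\|^2/k)$.
Let $u_1\leq\cdots\leq u_j$ be the eigenvalues of $(2\pi/k)\,t(\hat c\gamma Z)$.
Since $t(\hat c\gamma Z)=c\,t(\gamma Z)\,\trs c$, we obtain $u_1\ll k^{-2\vep}/\max(1,\|x\|^2/k)$ from \eqref{eq:c}.
As $ue^{1-u}\leq1$ for $u>0$, we have
\[
\frac{\beta(t(\hat c\gamma Z))}{\beta(t_0)}=\prod_{i=1}^j(u_ie^{1-u_i})^{k/2}
\leq\left(\frac{Ck^{-2\vep}}{\max(1,\|x\|^2/k)}\right)^{k/2}
\]
for a constant $C$.

Let $\tau_\gamma$ be the upper left block of $\gamma Z$, which is also that of $\hat c\gamma Z$.
For $0\neq y\in\ZZ^{2r}$, the value $Q_{\tau_\gamma}(y)$ is a quotient of two Gram determinants for $Q_Z$.
The numerator is that of $j+1$ independent integral vectors, and the denominator is that of the rows of $x$.
By \eqref{eq:Q}, we get $\lambda(\tau_\gamma)^2\gg k^{-j-1}(k\|x\|^2)^{-j}$.

There are $O(k^{j^2})$ pairs $(\Lambda,c)$.
By \eqref{eq:size} and \eqref{eq:upper}, the remaining terms contribute at most
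\[
M\beta(t_0)\sum_{0\neq x\in\Mat_{j,2n}(\ZZ)}(k\|x\|)^{A'}
\left(\frac{Ck^{-2\vep}}{\max(1,\|x\|^2/k)}\right)^{k/2}
\]
for a constant $A'$.
The sum tends to $0$ as $k\to\infty$.
This contradicts \eqref{eq:main}.
\end{proof}

\section{Proofs of the theorems}\label{sec:6}

Let $\pi\subset\cals_k^{(n)}$ be irreducible and not orthogonal to some $\calp(f_\Lambda)$.
Then $\pi_p$ is spherical for odd $p$, and $\frkz\pi_2\neq0$.
By Lemma \ref{lem:5.1}, the hypothesis of Proposition \ref{prop:1.1} holds for $\pi$.
By Proposition \ref{prop:2.1}, it holds with $s=d^2/4$ for every odd prime $q$.

\bigskip\noindent\textsl{Proof of Theorem \ref{thm:0.1}.}\quad
Take $\frkz=\frkz_0$.
Every $\pi$ as above is then spherical at $2$ as well.
So the forms $\calp(f_\Lambda)$ lie in the submodule generated by $S_k(\Gamma_n)$.
This submodule is the orthogonal sum of the irreducible modules $\pi_F$ generated by the members $F$ of the given basis.

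Let $\mathcal F$ be the set of those $F$ for which $\pi_F$ is not orthogonal to all the $\calp(f_\Lambda)$.
In each $\pi_F$, the vectors fixed by $K'\times\prod_{p\neq2}K_p$ form a space of dimension at most $[K_2:K']$.
By Proposition \ref{prop:5.1}, we have
\[
\sharp\mathcal F\gg\sharp\calb\gg k^{j^2/2-\vep j^2}/\log k.
\]
Since $\vep$ is arbitrary, this is the required number.

Let $F\in\mathcal F$.
Proposition \ref{prop:1.1}, with $N=1$, gives \eqref{eq:large}.
Since $\frkz_0$ does not kill $\pi_{F,2}$, no two Satake parameters of $F$ at $2$ have ratio $2$.
By (A1), the parameter of $\pi_F$ has $d_i=1$ for all $i$.
Hence $F$ is tempered, by (A4).
\hfill$\square$

\bigskip\noindent\textsl{Proof of Theorem \ref{thm:0.2}.}\quad
Take $\frkz=\frkz_1$.
By Proposition \ref{prop:5.1}, some $\calp(f_\Lambda)$ is non-zero.
So there is a $\pi$ as above, and it has $\pi_2\simeq\pi^{\mathrm{sc}}$.
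Proposition \ref{prop:1.1}, with $N=4$, gives $F\in\pi\cap S_k(\Gamma_n(4))$ with $\delta(F)\geq d^2/(8r)$.

Henniart and Oi \cite{HO} proved that the Langlands parameter of a simple supercuspidal representation of $\SP_n$ over a dyadic field is an irreducible representation of the Weil group, of dimension $2n+1$.
Let $\Psi$ be the parameter of $\pi$.
Since $\pi_2$ is supercuspidal, $\Psi_2$ is bounded on the Weil group, and by (A3) it is irreducible as a representation of that group.
Hence $\Psi$ is a single cuspidal representation of $\GL_{2n+1}$.
\hfill$\square$

\bigskip
For the last theorem, we count the endoscopic forms of level one.

\begin{lemma}\label{lem:6.1}
Let $k>n$.
The number of Hecke eigenforms in an orthogonal basis of $S_k(\Gamma_n)$ whose parameter is $\Pi_0\boxplus\cdots\boxplus\Pi_s$ with $s\geq1$ is
\[
\ll\max_a\,k^{n(n+1)/2-(a+1)(n-a)},
\]
where $a$ runs over the integers with $0\leq a\leq n-4$ and $a\equiv n$ mod $4$.
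\end{lemma}

\begin{proof}
The $\Pi_i$ are orthogonal and unramified at all finite primes, so they have trivial central character.
The infinitesimal character is multiplicity free.
Hence exactly one of them, say $\Pi_0$, has odd dimension $2a+1$.
For $i\geq1$, the real parameter of $\Pi_i$ is $\bigoplus_{l\in I_i}\rho_{k-l}$ for a subset $I_i\subset\{1,\ldots,n\}$.

Put $m_i=\sharp I_i$, and let $m_i'$ be the number of odd elements of $I_i$.
As $\det\rho_{k-l}$ is the sign character, $m_i$ is even.
By (A1), we have
\[
1=\epsilon(\tfrac12,\Pi_i)=\prod_{l\in I_i}\sqrt{-1}^{\,2(k-l)+1}=(-1)^{m_i'+m_i/2}.
\]
On the other hand, the sign condition in (A1), together with (A2), says that $m_i'$ is even.
Thus $4\,|\,m_i$.
It follows that $a\equiv n$ mod $4$ and $a\leq n-4$.

By Arthur's classification for $\SP_a$ and for the split group $\SO_{2m_i}$ \cite{Ar}, each $\Pi_i$ contributes to the cuspidal cohomology of a fixed arithmetic group.
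The coefficients lie in the algebraic representation $E_i$ with the same infinitesimal character.
Since arithmetic groups have classifying spaces of finite type, this cohomology has dimension $O(\dim E_i)$.
The numbers $k-l$ have bounded differences, so Weyl's formula gives
\[
\dim E_0\ll k^{a(a+1)/2},\qquad\dim E_i\ll k^{m_i(m_i-1)/2}\quad(i\geq1).
\]
The number of partitions $\{I_i\}$ is bounded, and a parameter determines at most one eigenform up to a scalar (the strong multiplicity one theorem of \cite{At}).
Finally,
\[
\frac{a(a+1)}2+\sum_{i\geq1}\frac{m_i(m_i-1)}2\leq\frac{n(n+1)}2-(a+1)(n-a),
\]
because $\sum_{i\geq1}m_i=n-a$.
\end{proof}

\noindent\textsl{Proof of Theorem \ref{thm:0.3}.}\quad
The forms in the set $\mathcal F$ constructed above have $d_i=1$ for all $i$.
Those which are not of general type are therefore counted by Lemma \ref{lem:6.1}.

Suppose that $n\equiv2$ mod $4$ and $n\geq10$.
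Then $2\leq a\leq n-4$, so $(a+1)(n-a)\geq3n-6$.
Here $j=n-2$, and
\[
\frac{j^2}2-\left(\frac{n(n+1)}2-(3n-6)\right)=\frac{n-8}2>0.
\]
Suppose that $n\equiv3$ mod $4$ and $n\geq19$.
Then $3\leq a\leq n-4$, so $(a+1)(n-a)\geq4n-12$.
Here $j=n-3$, and
\[
\frac{j^2}2-\left(\frac{n(n+1)}2-(4n-12)\right)=\frac{n-15}2>0.
\]
In both cases, the proportion of forms in $\mathcal F$ which are of general type tends to $1$ as $k\to\infty$.
The theorem now follows from Theorem \ref{thm:0.1}.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AMR} N. Arancibia, C. M\oe glin, and D. Renard, \emph{Paquets d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse Math. \textbf{27} (2018).

\bibitem{Ar} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. \textbf{61}, 2013.

\bibitem{At} H. Atobe, \emph{Applications of Arthur's multiplicity formula to Siegel modular forms}, arXiv:1810.09089.

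\bibitem{Be} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem{BZ} J. Bernstein and A. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976).

\bibitem{BK} S. B\"ocherer and W. Kohnen, \emph{Estimates for Fourier coefficients of Siegel cusp forms}, Math. Ann. \textbf{297} (1993).

\bibitem{BR} S. B\"ocherer and S. Raghavan, \emph{On Fourier coefficients of Siegel modular forms}, J. Reine Angew. Math. \textbf{384} (1988).

\bibitem{Ca} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. \textbf{161} (2012).

\bibitem{Cas} W. Casselman, \emph{The unramified principal series of $p$-adic groups. I}, Compositio Math. \textbf{40} (1980).

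\bibitem{CL} G. Chenevier and J. Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.

\bibitem{Cl} L. Clozel, \emph{Purity reigns supreme}, Int. Math. Res. Not. (2013).

\bibitem{EMM} A. Eskin, G. Margulis, and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998).

\bibitem{GGP} W. T. Gan, B. H. Gross, and D. Prasad, \emph{Branching laws for classical groups: the non-tempered case}, Compositio Math. \textbf{156} (2020).

\bibitem{GR} B. H. Gross and M. Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010).

\bibitem{HO} G. Henniart and M. Oi, \emph{Simple supercuspidal $L$-packets of symplectic groups over dyadic fields}, arXiv:2207.12985.

\bibitem{I94} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. \textbf{34} (1994).

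\bibitem{I01} T. Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. \textbf{154} (2001).

\bibitem{IK18} T. Ikeda and H. Katsurada, \emph{On the Gross--Keating invariant of a quadratic form over a non-archimedean local field}, Amer. J. Math. \textbf{140} (2018).

\bibitem{IK22} T. Ikeda and H. Katsurada, \emph{An explicit formula for the Siegel series of a quadratic form over a non-archimedean local field}, J. Reine Angew. Math. \textbf{783} (2022).

\bibitem{IKest} T. Ikeda and H. Katsurada, \emph{Estimates for the Fourier coefficients of the Duke--Imamoglu--Ikeda lift}, arXiv:2206.07337.

\bibitem{IY} T. Ikeda and S. Yamana, \emph{On the lifting of Hilbert cusp forms to Hilbert--Siegel cusp forms}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem{KLS} C. Khare, M. Larsen, and G. Savin, \emph{Functoriality and the inverse Galois problem}, Compositio Math. \textbf{144} (2008).

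\bibitem{Ko97} W. Kohnen, \emph{Asymptotic relations between eigenvalues and Fourier coefficients}, RIMS K\^oky\^uroku \textbf{1002}.

\bibitem{Ko04} W. Kohnen, \emph{On the growth of Fourier coefficients of certain special Siegel cusp forms}, Math. Z. \textbf{248} (2004).

\bibitem{KST} E. Kowalski, A. Saha, and J. Tsimerman, \emph{A note on Fourier coefficients of Poincar\'e series}, Mathematika \textbf{57} (2011).

\bibitem{Mo} C. M\oe glin, \emph{Comparaison des param\`etres de Langlands et des exposants \`a l'int\'erieur d'un paquet de Langlands}, J. Lie Theory \textbf{19} (2009).

\bibitem{PS} B. Paul and A. Saha, \emph{On Fourier coefficients and Hecke eigenvalues of Siegel cusp forms of degree $2$}, Int. Math. Res. Not. (2023).

\bibitem{PSP} D. Prasad and R. Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. \textbf{616} (2008).

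\bibitem{RS} H. L. Resnikoff and R. L. Salda\~na, \emph{Some properties of Fourier coefficients of Eisenstein series on tube domains}, J. Reine Angew. Math. \textbf{265} (1974).

\bibitem{Wa} N. Wallach, \emph{On the constant term of a square integrable automorphic form}, in Operator algebras and group representations II, Pitman, 1984.

\bibitem{WY} H. Wang and S. Yi, \emph{An unconditional $5/12$ saving for Fourier coefficients of Siegel cusp forms of degree two}, arXiv:2612.27136.

\bibitem{Xu} B. Xu, \emph{On M\oe glin's parametrization of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Canad. J. Math. \textbf{69} (2017).

\bibitem{Zi} C. Ziegler, \emph{Jacobi forms of higher degree}, Abh. Math. Sem. Univ. Hamburg \textbf{59} (1989).

\end{thebibliography}

\end{document}
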